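\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title{Sharp Strichartz estimates on modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs $(p,r)$ for which the free Schr\"odinger evolution maps the modulation space $\M^p(\R^d)$ into $L^r([0,1]\times\R^d)$. The characterisation holds in every dimension, includes all boundary cases, and involves no loss of derivatives. It rests on one endpoint inequality, from $\M^{2+4/(3d+2)}$ to $L^{2+8/(3d)}$, and it carries over to the harmonic oscillator. For the weighted spaces $\M^{p,q}_\sigma(\R^d)$ with $q\le p$ we find the critical regularity for every $r$.
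\end{abstract}
\maketitle

\section{Introduction}
Modulation spaces are used in the theory of dispersive equations because, unlike Lebesgue spaces, they are preserved by the Schr\"odinger group \cite{BGOR}. That group is a one-parameter subgroup of the metaplectic group. F\"uhr and Shafkulovska \cite{FS} showed that among the spaces $\M^{p,q}$, precisely the spaces $\M^p=\M^{p,p}$ are preserved by all metaplectic operators. The invariance problem came from the study of Strichartz estimates \cite{CNT}, and the present paper returns to those estimates.

For $p>2$, the space $\M^p$ is strictly larger than $L^2$ and contains distributions that are not functions. By invariance, nothing is gained at a fixed time. We ask what is gained \emph{on average in time}: for which $r$ does every solution with initial value in $\M^p$ belong to $L^r([0,1]\times\R^d)$? For $p=2$, Strichartz' theorem gives the answer $2\le r\le 2+4/d$. Refinements that measure the solution in amalgam norms were found in \cite{CN}. Schippa \cite{Sch} initiated the study of space-time Lebesgue estimates for data in $\M^{p,q}_\sigma$, and derived estimates with $r=p$ from the decoupling theorem \cite{BD}; see \cite{BIS} for later work. The loss in subcritical decoupling and in the periodic Strichartz estimates was recently removed \cite{DFGGL,Y,WY}. Decoupling, however, requires square summability in frequency, which fails in $\M^p$ for $p>2$. To our knowledge, the range of exponents for $\M^p$ had not been determined in any dimension.

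\subsection{Contributions}
Write $\hS_t=e^{it\Delta/4\pi}$ and $\Omega=[0,1]\times\R^d$. The main result, proved as Theorem~\ref{thm:main}, answers the question completely.

\begin{theorem*}
Let $d\ge1$ and $p,r\in[1,\infty]$. The map $f\mapsto \hS_tf$ sends $\M^p(\R^d)$ into $L^r(\Omega)$ if and only if
\[
\frac1p\ge\frac1r,\qquad \frac2p\ge\frac12+\frac1r,\qquad \frac1p+\frac{d+2}{dr}\ge1,
\]
and it is then bounded. In particular,
\[
\norm{\hS_tf}_{L^{2+\frac8{3d}}(\Omega)}\le C_d\,\norm{f}_{\M^{2+\frac4{3d+2}}(\R^d)}.
\]
\end{theorem*}

The second condition is the exponent relation in the Strichartz estimates for kinetic transport \cite{CP}, with the spectrogram of $f$ in the role of the initial density. The third is the scaling condition of the Fourier restriction problem. The displayed inequality is the case of equality in both. It implies the scale-invariant restriction estimate for the paraboloid with these exponents (Example~\ref{ex:restriction}). For weighted spaces we obtain the following (Theorem~\ref{thm:weighted}).

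\begin{theorem*}
Let $1\le q\le p\le r\le\infty$ and
\[
\sigma_0=d\max\Big\{0,\ \frac12+\frac1r-\frac1p-\frac1q,\ 1-\frac1q-\frac{d+2}{dr}\Big\}.
\]
Then $f\mapsto\hS_tf$ is bounded from $\M^{p,q}_\sigma(\R^d)$ to $L^r(\Omega)$ if $\sigma>\sigma_0$, and unbounded if $\sigma<\sigma_0$.
\end{theorem*}

We use two deep known results: refined decoupling \cite{GIOW} and the endpoint multilinear Kakeya inequality \cite{G1,CV}. The idea of combining refined decoupling with a two-ends count of tubes is due to Wang and Wu \cite{WW}; see also \cite{GW}. The count needed here is Bourgain's bush argument \cite{B}. That scheme loses a small power of the frequency, and most of our work goes into avoiding any loss. There are two main new steps. First, for data with spectrum in a box, the loss in refined decoupling can be made to depend on a density instead of the size of the box (Proposition~\ref{prop:box}). Second, tubes that nearly saturate the bush bound are dense in a box (Lemma~\ref{lem:inverse}).

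\subsection{Outline}
Section~\ref{sec:notation} fixes notation and states the results we quote. Section~\ref{sec:unweighted} proves the characterisation for $\M^p$. Section~\ref{sec:weighted} treats weighted spaces and gives examples. Two routine calculations are placed in the appendices.

\section{Basic definitions and notation}\label{sec:notation}
Implicit constants may depend on $d$, on the exponents, and on an arbitrarily small $\eps>0$. A \emph{box} is a rectangular parallelepiped in $\R^d$, of any orientation, all of whose sides are at least $1$. Convolutions act in the space variable. We set $w=c\langle x\rangle^{-d-1}$ with $\int w=1$, and $w_R=R^dw(R\,\cdot)$. Then $w_R*w\asymp w$ for $R\ge1$.

Fix a window $g$ such that $\hat g\ge0$ is smooth, is supported in $[-\frac12,\frac12]^d$, and satisfies $\sum_{\xi\in\frac12\Z^d}\hat g(\cdot-\xi)^2=2^{-d}$. For $z=(y,\xi)\in\Lambda=\frac12\Z^{2d}$ let
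\[
g_z(x)=e^{2\pi i\xi\cdot x}g(x-y),\qquad f[z]=\langle f,g_z\rangle .
\]
The $g_z$ form a Parseval frame. We use the norm
\[
\norm f_{\M^{p,q}_\sigma}=\big\|\langle\xi\rangle^\sigma\norm{f[\,\cdot\,,\xi]}_{\ell^p}\big\|_{\ell^q},
\]
and refer to \cite{Gr} for its equivalence with the usual one.

For $R\ge1$ and $\xi\in\frac R2\Z^d$, let $f^R_\xi$ have Fourier transform $\hat g((\cdot-\xi)/R)\hat f$, and put $f_\xi=f^1_\xi$. A weight $m$ is \emph{moderate} if $m(x+x')\le C\langle x'\rangle^Cm(x)$. The constant $C$ will always depend only on $d$. The Gram matrix of the frame decays rapidly off the diagonal. So do the matrices of the maps $f\mapsto f_\xi^R$, uniformly, and they only involve frequencies within $O(R)$ of $\xi$. Thus, for moderate $m$ on $\Lambda$ and $p<\infty$,
\begin{equation}\label{eq:diag}
\Big\|\Big(\sum_z a_zg_z\Big)[\cdot]\Big\|_{\ell^p(m)}\lesssim\norm a_{\ell^p(m)},\qquad
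\sum_\xi\norm{f^R_\xi[\cdot]}^p_{\ell^p(m)}\lesssim\norm{f[\cdot]}^p_{\ell^p(m)}.
\end{equation}

\subsection{Shears and dilations}
The operator $\hS_t$ is the Fourier multiplier $e^{-\pi it|\xi|^2}$. It is metaplectic, and projects to the shear $(y,\xi)\mapsto(y+t\xi,\xi)$. Hence $|\hS_tg_z(x)|=|\hS_tg(x-y-t\xi)|$, and the norm of $\hS_t$ on $\M^{p,q}$ grows at most polynomially in $t$. We always write $u(t,x)=\hS_tf(x)$, and similarly $u^R_\xi=\hS_tf^R_\xi$. Recall that
\[
\norm{\hS_tf}_\infty\le|t|^{-d/2}\norm f_1,\qquad \norm u_{L^{r_*}(\R^{1+d})}\lesssim\norm f_2,\qquad r_*=2+\tfrac4d .
\]
Let $s_*=1+d/2$ be the exponent conjugate to $r_*/2$.

For moderate $m$ on $\R^d$ and $|t|\le1$, one has the weighted Plancherel relations
\begin{align}
\int|u_\xi(t,x)|^2m(x-t\xi)\,dx&\asymp\sum_y|f[y,\xi]|^2m(y),\label{eq:P1}\\
\int|u(t)|^2m\asymp\sum_\xi\int|u_\xi(t)|^2m&\asymp\sum_z|f[z]|^2m(y+t\xi).\label{eq:P2}
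\end{align}
The first is the sampling theorem with oversampling, since $|f[y,\xi]|=|f_\xi(y)|$. The second follows from it and from the identity $\M^2_{\sqrt m\otimes1}=L^2(m)$; see \cite[Chapters 11, 12]{Gr}.

A \emph{$K$-block}, $K\ge1$, is a set $\{(y,\xi)\in\Lambda: y\in Kk+[0,K)^d\}$ with fixed $\xi$ and $k\in\Z^d$. For sequences on $\Lambda$ put
\[
\norm a_{q,K}=\Big(\sum_{K\text{-blocks }B}\norm a_{\ell^2(B)}^q\Big)^{1/q},\qquad \norm f_{q,K}=\norm{f[\cdot]}_{q,K}.
\]
For $q\le2$ we have $\norm f_{q,K}\le\norm f_{\M^q}\asymp\norm f_{q,1}$. Let $\D_Rf=R^{d/2}f(R\,\cdot)$.

\begin{lemma}\label{lem:dilation}
Let $1/q=1/2+\delta$ with $0\le\delta\le1/2$. For $K,R\ge1$ and $|t|\le1$,
\[
\Big\|\hS_t\D_R\sum_z a_zg_z\Big\|_{q,K}\lesssim R^{d\delta}\norm a_{q,KR}.
\]
\end{lemma}
\begin{proof}
This is clear for $q=2$. By interpolation it remains to treat $q=1$. We may assume that $\norm a_2=1$ and that $a$ lives on one $KR$-block, containing $(y_0,\xi_0)$, say. Then $h=\D_R\sum a_zg_z$ has $O(R^d)$ nonzero pieces $h_\xi$, and $\int|h|^2m\lesssim1$ for $m(x)=\langle(x-y_0/R)/K\rangle^{d+1}$. By \eqref{eq:P1} and \eqref{eq:P2}, $\sum_z|(\hS_th)[z]|^2m(y-t\xi)\lesssim1$. The Cauchy--Schwarz inequality over the blocks gives the bound $R^{d/2}$.
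\end{proof}

\subsection{Two results on tubes}
For $z=(y,\xi)\in\R^{2d}$ let $T_z^\rho=\{(t,x)\in\Omega:|x-y-t\xi|\le\rho\}$.

\begin{theorem}[Refined decoupling, {\cite[Theorem 4.2]{GIOW}}]\label{thm:refined}
Let $K\ge2$, $Z\subset\{z\in\Lambda:|z|\le K\}$ and $f=\sum_{z\in Z}a_zg_z$ with $|a_z|\asymp1$. If each point of $Y\subset\Omega$ lies in at most $\mu\ge1$ of the tubes $T_z^{K^\eps}$, $z\in Z$, then
\[
\int_Y|u|^{r_*}\lesssim K^\eps\mu^{2/d}\,\#Z .
\]
\end{theorem}
The substitution $(t,x)\mapsto(K^2t,Kx)$ gives the normalisation used in \cite{GIOW}.

\begin{theorem}[Endpoint multilinear Kakeya, \cite{G1}, {\cite[Theorem 1]{CV}}]\label{thm:kakeya}
For $\rho>0$ and any points $z_j=(y_j,\xi_j)\in\R^{2d}$, $1\le j\le N$,
\[
\int_\Omega\Big(\sum_{j_0,\dots,j_d}\big|\det\big((1,\xi_{j_0}),\dots,(1,\xi_{j_d})\big)\big|\prod_{i=0}^d1_{T^\rho_{z_{j_i}}}\Big)^{1/d}\lesssim\rho^{d+1}N^{1+1/d}.
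\]
\end{theorem}
In \cite{CV} the direction vectors have length one. The form above follows by dilating time by a factor larger than all $|\xi_j|$.

\section{The Schr\"odinger group on \texorpdfstring{$\M^p(\R^d)$}{modulation spaces}}\label{sec:unweighted}

\begin{theorem}\label{thm:main}
For $p,r\in[1,\infty]$ the following are equivalent:
\begin{enumerate}[(a)]
\item $u\in L^r(\Omega)$ for every $f\in\M^p(\R^d)$.
\item $\norm u_{L^r(\Omega)}\lesssim\norm f_{\M^p}$ for all $f\in\M^p(\R^d)$.
\item $\frac1p\ge\frac1r$, \ $\frac2p\ge\frac12+\frac1r$ \ and \ $\frac1p+\frac{d+2}{dr}\ge1$.
\end{enumerate}
\end{theorem}

The closed graph theorem gives (a)$\Leftrightarrow$(b), and the test functions of Appendix~\ref{app:tests} give (b)$\Rightarrow$(c). Put
\[
\delta_0=\frac1{3d+4},\qquad\frac1{p_0}=\frac12-\delta_0,\qquad\frac1{r_0}=\frac12-2\delta_0 .
\]
In the coordinates $(1/p,1/r)$, the region (c) is the convex hull of $(1,0)$, $(1,1)$, $(\frac12,\frac12)$ and $(1/p_0,1/r_0)$. At the first three points (b) holds, because $\M^1\subset L^1\cap L^\infty$ and $\M^2=L^2$. By interpolation, it remains to prove
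\begin{equation}\label{eq:endpoint}
\norm u_{L^{r_0}(\Omega)}\lesssim\norm f_{\M^{p_0}}.
\end{equation}

Two kinds of data saturate \eqref{eq:endpoint}: random sums over a ball in phase space, and dilates of a single bump. We shall prove a restricted weak-type estimate with a power gain away from these two cases, and then sum it.

\subsection{Data with spectrum in a box}
For $V\ge0$ on $\Omega$ and $s\ge1$ let
\[
\cR_sV(z)=\Big(\int_\Omega V(t,x)^s\,w(x-y-t\xi)\,dx\,dt\Big)^{1/s}.
\]
This is a moderate weight in $z$, and it increases with $s$. Theorem~\ref{thm:refined} has the following consequence, essentially due to Carbery, Iliopoulou and Wang \cite{CIW}: if $f\in L^2$ and the support of $\hat f$ has diameter at most $K\ge1$, then
\begin{equation}\label{eq:lossy}
\int_\Omega|u|^2V\lesssim K^\eps\sum_z|f[z]|^2\,\cR_{s_*}V(z).
\end{equation}
The deduction is given in Appendix~\ref{app:lossy}. For $s>s_*$ we now remove the dependence on $K$. The proof uses an overlap estimate for Fourier projections, related to the high-low method \cite{GMW}. An estimate of this kind also enters \cite{WY}.

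\begin{proposition}\label{prop:box}
Let $s_*<s<\infty$, $\alpha=s'$ and $L\ge1$. If $f\in L^2$, $\hat f$ is supported in a box $E$, and $0\le V\in L^s(\Omega)$, then $\int_\Omega|u|^2V\lesssim L^\eps\cQ$, where
\[
\cQ=\cQ(f,V,E)=\sum_z|f[z]|^2\,\cR_sV(z)+L^{-1}|E|^{1/s}\norm f^2_{\M^{2\alpha}}\norm V_s .
\]
The implicit constant is independent of $E$ and $L$.
\end{proposition}

\begin{proof}
Fix $L$ and an upper bound for the sides of the boxes. Let $A$ be the best constant in $\int|u|^2V\le A\cQ$ for this class of boxes. It is finite by \eqref{eq:lossy}, and we may assume $A\ge2$. Let $R_1\ge\dots\ge R_d$ be the sides of $E$, and set $R_{d+1}=1$. For dyadic $R\ge1$ define
\[
\Theta(R)=\int_\Omega(|u|^2*w_R)\,V .
\]
By \eqref{eq:P2} and the reproducing formula for band-limited functions,
\begin{equation}\label{eq:ends}
\Theta(1)\asymp\sum_z|f[z]|^2\cR_1V(z)\le\cQ,\qquad\int_\Omega|u|^2V\lesssim\Theta(R)\quad(R\ge R_1).
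\end{equation}

\textbf{Step 1: Smaller boxes.}
Only $O(|E|)$ frequencies $\xi$ occur in $f$, and $\sum_y\cR_sV(y,\xi)^s\lesssim\norm V_s^s$ for each of them. H\"older's inequality and duality therefore give
\begin{equation}\label{eq:apriori}
\norm u^2_{L^{2\alpha}(\Omega)}\lesssim A\,|E|^{1/s}\norm f_{\M^{2\alpha}}^2 .
\end{equation}
Let $n_R=\prod_j\max(1,R_j/R)$. There are $O(n_R)$ nonzero pieces $f^R_\xi$. Each has spectrum in a box $E_\xi$ with sides $\min(R_j,\sqrt dR)$, so that $n_R|E_\xi|\asymp|E|$. These boxes belong to our class.

\textbf{Step 2: Short ranges of scales.}
Define $\kappa\in(0,1)$ by $1/s_*=1-\kappa+\kappa/s$. We claim that for $R\le R'$,
\begin{equation}\label{eq:short}
\Theta(R')\lesssim(R'/R)^\eps\,\Theta(R)^{1-\kappa}(A\cQ)^\kappa .
\end{equation}
We start at $R=1$. Apply \eqref{eq:P2} at scale $R'$, then \eqref{eq:lossy} and \eqref{eq:diag}. Since $\cR_{s_*}(V*w_{R'})\lesssim\cR_{s_*}V$, we get
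\[
\Theta(R')\lesssim\sum_\xi\int_\Omega|u^{R'}_\xi|^2(V*w_{R'})\lesssim R'^{\,\eps}\sum_z|f[z]|^2\cR_{s_*}V(z).
\]
Now $\cR_{s_*}V\le(\cR_1V)^{1-\kappa}(\cR_sV)^\kappa$. By H\"older's inequality, \eqref{eq:ends} and \eqref{eq:P1},
\[
\Theta(R')\lesssim R'^{\,\eps}\,\Theta(1)^{1-\kappa}\Big(\sum_\xi\int_\Omega|u_\xi(t,x)|^2\,\cR_sV(x-t\xi,\xi)\Big)^\kappa .
\]
This holds for every $f\in L^2$. For general $R$, divide $[0,1]$ into intervals $I$ of length $R^{-2}$. Rescale the last inequality to each of them, and sum by H\"older's inequality. The result is
\[
\Theta(R')\lesssim(R'/R)^\eps\,\Theta(R)^{1-\kappa}\Big(\sum_\xi\int_\Omega|u^R_\xi|^2V_\xi\Big)^\kappa,
\]
where, for $t\in I$,
\[
V_\xi(t,x)^s=R^2\int_I\int_{\R^d} V(t',x')^s\,w_R\big(x'-x-(t'-t)\xi\big)\,dx'\,dt' .
\]
We have $\norm{V_\xi}_s=\norm V_s$. Also $\cR_sV_\xi(y,\zeta)\lesssim\cR_sV(y,\zeta)$ when $|\zeta-\xi|\lesssim R$, because then $|t'-t||\zeta-\xi|\lesssim1$. Step~1, \eqref{eq:diag} and H\"older's inequality yield $\sum_\xi\cQ(f_\xi^R,V_\xi,E_\xi)\lesssim\cQ$. This proves \eqref{eq:short}.

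\textbf{Step 3: Scales between two side lengths.}
Let $\gamma=\min(1/s,1/\alpha)$, $K\ge1$ and $1\le j\le d$. We claim that
\begin{equation}\label{eq:long}
\Theta(R')\lesssim\Theta(R)+LK^{-\gamma}A\cQ\qquad\text{if }\ 4\sqrt d\,R_{j+1}\le R\le R'\le R_j/K .
\end{equation}
Let $P_\rho$ be the Littlewood--Paley projection to spatial frequencies $\rho/2\le|k|\le2\rho$. As $w$ is comparable to a function with spectrum in the unit ball,
\[
\Theta(R')\lesssim\Theta(R)+\norm V_s\sum_{R<\rho\le R'}\norm{P_\rho|u|^2}_{L^\alpha(\Omega)},
\]
where $\rho$ is dyadic. It is thus enough to prove
\begin{equation}\label{eq:high}
\norm{P_\rho|u|^2}_{L^\alpha(\Omega)}\lesssim(\rho/R_j)^\gamma A\,|E|^{1/s}\norm f^2_{\M^{2\alpha}}.
\end{equation}
Write $u=\sum_\xi U_\xi$ with $U_\xi=2^d(u^\rho_\xi)^\rho_\xi$. Let $\psi(t)$ be a Schwartz function with spectrum in $[-1,1]$ and $\psi\ge1$ on $[0,1]$. Then
\[
\psi P_\rho|u|^2=\sum_\xi h_\xi,\qquad h_\xi=\psi P_\rho\Big(U_\xi\sum_{|\xi'-\xi|\le C\rho}\overline{U_{\xi'}}\Big).
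\]
Apply \eqref{eq:apriori} to the $U_\xi$ on each unit time interval. The decay of $\psi$ absorbs the growth of $\hS_t$ on $\M^{2\alpha}$, and \eqref{eq:diag} gives
\begin{equation}\label{eq:pieces}
\Big(\sum_\xi\norm{h_\xi}_{L^\alpha(\R^{1+d})}^\alpha\Big)^{1/\alpha}\lesssim A\,(|E|/n_\rho)^{1/s}\norm f_{\M^{2\alpha}}^2 .
\end{equation}

Every point $(\tau,k)$ in the space-time spectrum of $h_\xi$ satisfies
\[
k\in E-E,\qquad \rho/2\le|k|\le2\rho,\qquad|\tau+k\cdot\xi|\lesssim\rho^2 .
\]
Use coordinates along the axes of $E$, and let $k'=(k_1,\dots,k_j)$. The other coordinates of $k$ form a vector of length at most $\sqrt dR_{j+1}\le\rho/4$, so $|k'|\ge\rho/4$. Hence $h_\xi=\Pi_\xi h_\xi$, where $\Pi_\xi$ has symbol $\chi((\tau+k\cdot\xi)/\rho^2,k/\rho)$ for a fixed $\chi\in C_c^\infty$, and this symbol vanishes for $|k'|\le\rho/8$.

The kernels of the $\Pi_\xi$ have bounded $L^1$ norms. If $(\tau,k)$ lies in the support of one of the symbols, then $|k_i|\gtrsim\rho$ for some $i\le j$. The condition $|\tau+k\cdot\xi|\lesssim\rho^2$ then determines $\xi_i$ up to $O(\rho)$ from the other coordinates of $\xi$. Thus the symbols overlap $O(n_\rho\rho/R_j)$ times. Consequently the map $(F_\xi)\mapsto\sum\Pi_\xi F_\xi$ from $\ell^a(L^a)$ to $L^a$ has norm
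\[
O(1)\ \text{ for }a=1,\qquad O\big((n_\rho\rho/R_j)^{1/2}\big)\ \text{ for }a=2,\qquad O(n_\rho)\ \text{ for }a=\infty .
\]
For $a=\alpha$ its norm is $O(n_\rho^{1/s}(\rho/R_j)^\gamma)$. Together with \eqref{eq:pieces}, this proves \eqref{eq:high}.

\textbf{Step 4: Conclusion.}
Suppose that $LK^{-\gamma}\le1/2$. The dyadic scales from $1$ to $2R_1$ split into at most $d$ ranges covered by \eqref{eq:long}, and at most $d+1$ ranges of ratio $O(K^{d+1})$. On the latter we use \eqref{eq:short}. Starting from \eqref{eq:ends}, and with $b=(1-\kappa)^{d+1}$, we obtain
\[
\int_\Omega|u|^2V\lesssim K^\eps\big(A^{-1}+LK^{-\gamma}\big)^bA\cQ .
\]
As $A$ is the best constant, $A^{-1}+LK^{-\gamma}\ge c_\eps K^{-\eps}$ for every $\eps>0$, with $0<c_\eps\le1$. For $\eps<\gamma/2$ choose $K=(2L/c_\eps)^{2/\gamma}$. Then $A\lesssim L^{2\eps/\gamma}$, independently of the bound on the sides.
\end{proof}

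\subsection{Tubes that meet a set substantially}
From now on $X\subset\Omega$ has finite positive measure and $|G|\le1_X$. We put
\[
\T G=\int_0^1\hS_{-t}G(t,\cdot)\,dt,\qquad v_X=\cR_11_X\in(0,1].
\]
The operator $\T$ is the adjoint of $f\mapsto u$. The bush argument bounds the number of tubes that meet $X$ substantially at two separated times by $O(|X|^2)$. The next lemma describes the families that come close to this number.

\begin{lemma}\label{lem:inverse}
Let $H\ge2$, and let $Z\subset\Lambda$ be a set of $N\ge|X|^2/H$ points on which $v_X\ge1/H$. Then there are $z_0\in\R^{2d}$ and a box $E$ centred at $0$ such that, with $C=C(d)$,
\[
|E|\le H^C|X|,\qquad\#\big(Z\cap(z_0+E\times E)\big)\ge H^{-C}N .
\]
\end{lemma}

\begin{proof}
Write $\lessapprox$ for inequality up to a factor $H^{C(d)}$. Let $\rho=CH$ and $T_z=T_z^\rho$. By the decay of $w$, we have $|X\cap T_z|\ge b:=c/H$ for $z\in Z$. Put
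\[
\mu=\sum_{z\in Z}1_{T_z},\qquad\mu_0=\frac{bN}{4|X|},\qquad X'=X\cap\{\mu\ge\mu_0\}.
\]
Since $\int_{X\setminus X'}\mu\le bN/4$, the set $Z'$ of those $z\in Z$ with $|T_z\cap X'|\ge b/2$ has at least $N/2$ elements. Let $\mu'=\sum_{z\in Z'}1_{T_z}$ and $X''=X\cap\{\mu'\ge\mu_0\}$. Then $\int_{X''}\mu'\ge bN/4$.

We first find a box of directions. Let $e_0=0$, and let $e_1,\dots,e_d$ be the standard basis. For $\omega\in X''$ consider the Minkowski sum of segments
\[
Y_\omega=\frac1{\mu'(\omega)}\sum_{z\in Z':\,\omega\in T_z}\ \sum_{i=0}^d\,[-1,1]\,(1,\xi+e_i)\subset\R^{1+d}.
\]
Its volume is a constant times the sum of the absolute determinants of its generators. Apply Theorem~\ref{thm:kakeya} to the tubes $T^{\rho+1}_{(y,\xi+e_i)}\supset T_z$. This gives
\[
\int_{X''}\mu'(\omega)\big(\mu'(\omega)|Y_\omega|\big)^{1/d}\,d\omega\lessapprox N^{1+1/d}.
\]
Hence there is $\omega=(t_0,x_0)\in X''$ for which $Y=Y_\omega$ has volume $|Y|\lessapprox N/\mu_0\lessapprox|X|$.

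For each linear functional $l$, the mean of $|l(1,\xi)|$ over the tubes of $Z'$ through $\omega$ is at most $\max_Yl$. Apply this to the coordinates adapted to the John ellipsoid of $Y$. It follows that $(1,\xi)\in CY$ for at least half of these tubes. The section $Y_0=\{\zeta:(0,\zeta)\in Y\}$ contains $\pm e_1,\dots,\pm e_d$. Moreover $|Y_0|\lesssim|Y|$, since $Y$ contains a point with first coordinate $1$. Enclose $2CY_0$ in a centred box $E_0$ of comparable volume. Then $|E_0|\lessapprox|X|$, and for some $\xi_0$ at least $\mu_0/2$ points $z\in Z'$ satisfy $\omega\in T_z$ and $\xi\in\xi_0+E_0$.

With $y_0=x_0-t_0\xi_0$, the tubes of these points lie in
\[
P=\{(t,x)\in\Omega:x-y_0-t\xi_0\in5\rho E_0\}.
\]
Discard the times $|t-t_0|\le cb\rho^{-d}$. Each of these tubes still meets $X'$ in measure at least $b/4$, and their overlap is now $\lessapprox1$. So $|X'\cap P|\gtrapprox\mu_0$, and
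\[
\sum_{z\in Z}|T_z\cap P|\ge\int_{X'\cap P}\mu\gtrapprox\mu_0^2\gtrapprox N .
\]
As $|T_z|\lessapprox1$, there are $\gtrapprox N$ points $z\in Z$ with $|T_z\cap P|\gtrapprox1$. For each of them, $y-y_0+t(\xi-\xi_0)\in7\rho E_0$ at two times that are $\gtrapprox1$ apart. Hence both $y-y_0$ and $\xi-\xi_0$ lie in $E=H^CE_0$.
\end{proof}

The lemma is used twice. The first consequence is a gain in the block norms. Put $K_X=\min(K,1+|X|)$.

\begin{corollary}\label{cor:blocks}
Let $H\ge2$ and $N\ge|X|^2/H$. Let $Z$ be a set of at most $N$ points on which $v_X\ge1/H$. If $1/q=1/2+\delta$ and $0<\eps\le\delta\le1/2$, then, with $c=c(d)>0$,
\[
\norm{1_Z}_{q,K}\lesssim H^\eps K_X^{-c\eps}N^{1/q}.
\]
\end{corollary}
\begin{proof}
For $n\ge1$, let $Z'$ be the part of $Z$ lying in blocks that contain at most $n$ points of $Z$. Suppose that $\#Z'\ge N/n$. Lemma~\ref{lem:inverse} gives a box with $|E|\le(Hn)^C|X|$ such that $z_0+E\times E$ contains at least $(Hn)^{-C}|X|^2$ points of $Z'$. We may enlarge $E$ so that $|E|\ge|X|$. If its sides are $R_1\ge\dots\ge R_d$, the number of blocks that meet $z_0+E\times E$ is
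\[
\lesssim|E|\prod_j(1+R_j/K)\lesssim|E|^2(R_1^{-1}+K^{-1})\lesssim|E|^2K_X^{-1/d}.
\]
Comparing the two counts gives $K_X\le(Hn)^{C_1}$, with $C_1=C_1(d)$.

Take $c=1/(2C_1)$ and $n=K_X^c$. If $H\ge n$, the trivial bound $N^{1/q}$ suffices. If $H<n$, we have shown that $\#Z'<N/n$. Then $\norm{1_Z}_{q,K}^q\le N/n+Nn^{q/2-1}\le2Nn^{-q\delta}$.
\end{proof}

The second consequence is a form of \eqref{eq:lossy} whose loss depends only on the distance from the extremal case of the bush bound.

\begin{proposition}\label{prop:levels}
Let $s_*<s<\infty$ and $0<v\le1$. Let $Z\subset\Lambda$ be a set of $N\ge1$ points on which $v/2<v_X\le v$ and $|\T G[\cdot]|\ge\lambda$. Then
\[
\lambda^2N\lesssim H^\eps v^{1/s}|X|,\qquad\text{where }\ H=\frac2v\Big(1+\frac{|X|^2}N\Big).
\]
\end{proposition}
\begin{proof}
Let $Q=H^B$, with a large $B=B(d)$. We select disjoint subsets $Z_1,Z_2,\dots$ of $Z$. As long as the remaining set $W$ has at least $N/2$ points, apply Lemma~\ref{lem:inverse} to it. This gives a centre $z_i=(y_i,\xi_i)$ and a box $E$. Among the dilates $Q^{2k}E$, $0\le k\le C/\eps$, there is one, called $E_i$, with
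\[
\#\big(W\cap(z_i+Q^2E_i\times Q^2E_i)\big)\le H^\eps\,\#\big(W\cap(z_i+E_i\times E_i)\big).
\]
Let $Z_i$ be the set on the right, let $N_i=\#Z_i$, and remove the set on the left from $W$. The process stops after $n\le H^C$ steps, and
\[
N_i\ge H^{-C}N,\qquad|E_i|\le H^{C_\eps}|X|,\qquad\sum_iN_i\ge H^{-\eps}N/2 .
\]
Here $C$ does not depend on $B$ or $\eps$. Define
\[
P_i=\{(t,x)\in\Omega:x-y_i-t\xi_i\in QE_i\},\qquad Y_i=(\Omega\setminus P_i)\cup\bigcup_{j<i}P_j,\qquad X_i=X\setminus Y_i .
\]
The sets $X_i$ are disjoint. Fix $i$, and choose $f=\sum_{z\in Z_i}a_zg_z$ with $|a_z|=1$ such that $\lambda N_i\le|\langle f,\T G\rangle|\le\int_X|u|$.

On $X_i$ we use Proposition~\ref{prop:box} with $V=1_{X_i}$ and the box $\xi_i+CE_i$. By \eqref{eq:diag},
\[
\cQ\lesssim N_iv^{1/s}+L^{-1}N_i\big(|E_i||X|/N_i\big)^{1/s}.
\]
Since $|X|^2/N\le H$ and $1/v\le H$, the first term dominates for some $L=H^{C'_\eps}$. Using the proposition with $\eps/C'_\eps$ in place of $\eps$, we get $\int_{X_i}|u|^2\lesssim H^\eps v^{1/s}N_i$.

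To treat $Y_i$, let $z\in Z_i$. At every time, $y+t\xi$ has distance $\gtrsim Q$ from the complement of the section of $P_i$. For $j<i$ we have $z-z_j\notin Q^2E_j\times Q^2E_j$. Hence $y-y_j+t(\xi-\xi_j)\in2QE_j$ only during a time $O(1/Q)$, and at all other times $y+t\xi$ has distance $\gtrsim Q$ from the section of $P_j$. Apply \eqref{eq:P2} and \eqref{eq:diag} with the weight $\langle\operatorname{dist}(\cdot,Y_{i,t})\rangle^{-1}$, where $Y_{i,t}$ is the section of $Y_i$ at time $t$. Integration in $t$ gives $\int_{Y_i}|u|^2\lesssim nN_i/Q$.

By the Cauchy--Schwarz inequality, $\lambda^2N_i\lesssim H^\eps v^{1/s}|X_i|+n|X|/Q$. Choose $B$ so that $n^2/Q\le1/H\le v^{1/s}$, and sum over $i$.
\end{proof}

\subsection{Separated times and rescaling}
Fix $\delta_1$ with $\delta_0<\delta_1<1/(2d+4)$. For the rest of this section, $1/q=1/2+\delta$.

\begin{proposition}\label{prop:twoends}
There is $\eta=\eta(d)>0$ with the following property. Let $\delta_0\le\delta\le\delta_1$, and let $G_1,G_2$ be the restrictions of $G$ to two time intervals at distance $\ell>0$. Then, for all $K\ge1$,
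\[
\big\|\min(|\T G_1[\cdot]|,|\T G_2[\cdot]|)\big\|_{q,K}\lesssim_\ell K_X^{-\eta}\,|X|^{1/2+2\delta}.
\]
\end{proposition}
\begin{proof}
Choose $s>s_*$ and $\eps>0$ with $1/(2s)>2\delta_1+2\eps$ and $2\eps<\delta_0$. Let $X_i$ be the part of $X$ over the $i$-th interval, which we may assume has positive measure. Put $v_i=v_{X_i}$. For $|t-t'|\ge\ell$ we have $\sum_zw(x-y-t\xi)w(x'-y-t'\xi)\lesssim\ell^{-d}$. Therefore
\[
\sum_zv_1(z)v_2(z)\lesssim_\ell|X|^2 .
\]
By symmetry we only consider points with $v_1\le v_2$. For dyadic $v\le1$, those with $v/2<v_1\le v$ number $O_\ell(|X|^2/v^2)$. Order them by decreasing $|\T G_1[z]|$. For dyadic $N$, let $Z_{v,N}$ consist of the points with rank in $[N,2N)$, and define $H$ as in Proposition~\ref{prop:levels}. That proposition, applied to $X_1$ and the first $N$ points, gives
\[
|\T G_1[z]|^2\lesssim H^\eps v^{1/s}|X|/N\qquad(z\in Z_{v,N}).
\]
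Corollary~\ref{cor:blocks} applies to $Z_{v,N}$. With $\eta=c\eps$, the norm in question is at most a constant times
\[
K_X^{-\eta}|X|^{1/2}\sum_v\sum_{N\lesssim|X|^2/v^2}H^{2\eps}v^{\frac1{2s}}N^\delta
\lesssim K_X^{-\eta}|X|^{1/2+2\delta}\sum_vv^{\frac1{2s}-2\delta-2\eps}.
\]
The last series converges.
\end{proof}

The gain $K_X^{-\eta}$ allows us to pass slightly beyond $\delta_0$. The exponent dictated by parabolic scaling is
\[
\beta(\delta)=1-\frac d{d+2}\Big(\frac12+\delta\Big),\qquad\text{and}\qquad(d+2)\Big(\frac12+2\delta-\beta(\delta)\Big)=(3d+4)\delta-1 .
\]
We now fix $\delta\in(\delta_0,\delta_1]$ with $(3d+4)\delta-1<\eta/2$, and write $\beta=\beta(\delta)$. Since $\delta<1/(2d+2)$, we have $\beta q>1$.

For a time interval $I=[t_I,t_I+R^{-2}]$, let $G_I$ and $X_I$ be the restrictions of $G$ and $X$ to $I$. Put $G^I(t,x)=G(t_I+t/R^2,x/R)$ on $\Omega$. This function is bounded by the indicator of a set of measure $R^{d+2}|X_I|$, and
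\begin{equation}\label{eq:rescale}
\T G_I=R^{-2-d/2}\,\hS_{-t_I}\D_R\T G^I,\qquad\norm{\T G_I}_{q,K}\lesssim R^{-(d+2)\beta}\norm{\T G^I}_{q,KR}.
\end{equation}
The inequality follows from Lemma~\ref{lem:dilation}, as $(d+2)\beta=2+d/2-d\delta$.

\begin{proposition}\label{prop:linear}
For all sufficiently small $\eps>0$,
\[
\norm{\T G}_{\M^q}\lesssim|X|^{1/2+2\delta}+|X|^{\beta-\eps}.
\]
\end{proposition}
\begin{proof}
Enlarge $X$ to an open set of at most twice the measure. By approximation in $L^2$ and Fatou's lemma, we may then assume $G\in C_c^\infty$. Put
\[
\Phi(K,m)=K^{-\eta}m^{1/2+2\delta}+m^{\beta-\eps}.
\]
For small $\eps$, the choice of $\delta$ has three consequences. First, $K_X^{-\eta}|X|^{1/2+2\delta}\le\Phi(K,|X|)$. Second, $\Phi(K,\cdot)^q$ is superadditive. Third, for some $\tau>0$ and all $R\ge1$,
\[
R^{-(d+2)\beta}\,\Phi(KR,R^{d+2}m)\le R^{-\tau}\Phi(K,m).
\]

Divide $[0,1]$ into $R^2$ equal intervals, where $R$ is a large integer. As in \cite{BG}, at each point of $\Lambda$,
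\[
|\T G[z]|\le3\max_I|\T G_I[z]|+R^2\max_{\operatorname{dist}(I,I')>0}\min\big(|\T G_I[z]|,|\T G_{I'}[z]|\big).
\]
By \eqref{eq:rescale} and Proposition~\ref{prop:twoends}, with $C_0$ independent of $R$,
\[
\norm{\T G}_{q,K}\le C_0R^{-(d+2)\beta}\Big(\sum_I\norm{\T G^I}_{q,KR}^q\Big)^{1/q}+C_R\Phi(K,|X|).
\]
We iterate this inequality. The numbers
\[
a_k=\big(C_0R^{-(d+2)\beta}\big)^k\Big(\sum_{|I|=R^{-2k}}\norm{\T G^I}^q_{q,R^k}\Big)^{1/q}
\]
satisfy $a_k\le a_{k+1}+C_R(C_0R^{-\tau})^k\Phi(1,|X|)$. Since $G\in C_c^\infty$, we have $\norm{\T G^I}_{\M^q}\lesssim_GR^{kd/q}$ for $|I|=R^{-2k}$. This gives $a_k\lesssim_G(C_0R^{(2d+2)\delta-1})^k$. Fix $R$ so large that $a_k\to0$ and $C_0R^{-\tau}\le1/2$. Then $\norm{\T G}_{\M^q}\asymp a_0\lesssim\Phi(1,|X|)$.
\end{proof}

\subsection{The endpoint}
It remains to deal with the factor $|X|^{-\eps}$ for small sets. We split the time axis into sparse families of intervals, following an idea of Tao \cite{T}. Note that the dual Strichartz estimate reads $\norm{\T G}_2\lesssim|X|^{\beta(0)}$.

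\begin{proposition}\label{prop:small}
Let $|X|\le1$ and $H\ge2$. Then $\T G=h_1+h_2$ with
\[
\norm{h_1}_{\M^q}\lesssim H^\eps|X|^\beta,\qquad\norm{h_2}_2\lesssim H^{-1}|X|^{\beta(0)}.
\]
\end{proposition}
\begin{proof}
Let $\lambda=|X|^{2/(d+2)}$, so that $|X|^{2\beta(0)}=\lambda|X|$. Put $n=H^{d+4}$ and $B=1+6/\delta$, and let $m$ be a large integer. For $0\le k\le m$, let $\ell_k$ be the power of $4$ in $[\lambda n^{B^k},4\lambda n^{B^k})$. If $\ell_m>1$, then $|X|\ge H^{-C(m)}$, and Proposition~\ref{prop:linear} gives the claim with $h_2=0$. Otherwise we use the nested partitions of $[0,1]$ into intervals of length $\ell_k$.

Call an $\ell_0$-interval $I$ \emph{heavy} if $|X_I|>|X|/n$. There are at most $n$ of these. Let $G'$ be the restriction of $G$ to the other intervals, and expand $\norm{\T G'}_2^2$. Use the Strichartz estimate for equal or adjacent intervals, and the dispersive estimate for the remaining pairs. This gives
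\[
\norm{\T G'}_2^2\lesssim|X|(|X|/n)^{\frac2{d+2}}+\ell_0^{-d/2}|X|^2\lesssim H^{-2}\lambda|X|.
\]
We include $\T G'$ in $h_2$.

For heavy $I$, let $\nu_k$ be the number of heavy intervals in the $\ell_k$-interval containing $I$. The \emph{type} of $I$ is the least $k<m$ with $\nu_{k+1}\le n^{1/m}\nu_k$. It exists because $\nu_0=1$ and $\nu_m\le n$. Within one $\ell_{k+1}$-interval, at most $n^{1/m}$ of the $\ell_k$-intervals contain an interval of type $k$. These $\ell_k$-intervals can therefore be split into at most $2n^{1/m}$ families, each of which is $\ell_{k+1}$-separated.

Fix $k$ and one such family of intervals $J$. Let $\widetilde G$ be the restriction of $G$ to the heavy intervals of type $k$ in this family. Put $P=n^{B^k}$ and $R=\ell_k^{-1/2}$. By \eqref{eq:rescale},
\[
\T\widetilde G=\sum_{J,z}a_{J,z}\,g_{J,z},\qquad g_{J,z}=\hS_{-t_J}\D_Rg_z,\qquad a_{J,z}=R^{-2-d/2}\,\T\widetilde G^J[z].
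\]
We have $P^{-C}\le R^{d+2}|X_J|\le1$. Proposition~\ref{prop:linear} and $\beta q>1$ give, for every small $\eps'>0$,
\begin{equation}\label{eq:coeff}
\norm a_q\lesssim P^{\eps'}R^{-d\delta}|X|^\beta\asymp P^{\eps'+d\delta/2}|X|^{\beta(0)}\le P^{1/2}|X|^{\beta(0)}.
\end{equation}
Keep the $\lfloor P^{3/\delta}\rfloor$ largest coefficients. The others have $\ell^2$ norm at most $P^{-3}\norm a_q$. They belong to at most $n$ Parseval frames, so their contribution has $L^2$ norm $\lesssim n^{-2}|X|^{\beta(0)}$. We include these contributions, for all families, in $h_2$.

For $J\ne J'$ the dispersive estimate gives
\[
|\langle g_{J,z},g_{J',z'}\rangle|\lesssim(\ell_k/\ell_{k+1})^{d/2}\lesssim P^{-3/\delta}.
\]
The diagonal blocks $J=J'$ of the Gram matrix have norm at most $1$. By Schur's test, the synthesis operator of the retained $g_{J,z}$ therefore has norm $O(1)$ from $\ell^2$ to $L^2$. By Lemma~\ref{lem:dilation} it has norm $O(R^{d/2})$ from $\ell^1$ to $\M^1$. Hence its norm from $\ell^q$ to $\M^q$ is $O(R^{d\delta})$.

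Let $h_1$ be the sum of the retained terms over all families. By \eqref{eq:coeff},
\[
\norm{h_1}_{\M^q}\lesssim m\,n^{1/m+\eps'B^m}|X|^\beta .
\]
Choose $m$ large, and then $\eps'$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove \eqref{eq:endpoint}. Let $Z\subset\Lambda$ have at most $N$ points, and put
\[
\Sigma=\sum_{z\in Z}|\T G[z]|,\qquad\Sigma_0=N^{1/p_0}|X|^{1/r_0'},\qquad A_1=|X|^2/N,\qquad A_2=N|X|^{\frac d{d+2}}.
\]
Since $1/r_0'=\frac12+2\delta_0=\beta(\delta_0)$, we have for every $\theta$
\[
N^{\frac12-\theta}|X|^{\frac12+2\theta}=\Sigma_0A_1^{\theta-\delta_0},\qquad N^{\frac12-\theta}|X|^{\beta(\theta)}=\Sigma_0A_2^{\delta_0-\theta}.
\]
H\"older's inequality now gives the following bounds.
\begin{itemize}
\item If $A_1\ge1$, the estimate $\norm{\T G}_2\le|X|^{1/2}$ gives $\Sigma\le\Sigma_0A_1^{-\delta_0}$.
\item If $A_2\le1$, the Strichartz estimate gives $\Sigma\lesssim\Sigma_0A_2^{\delta_0}$.
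\item If $A_1\le1$ and $|X|\ge1$, Proposition~\ref{prop:linear} gives $\Sigma\lesssim\Sigma_0A_1^{\delta-\delta_0}$.
\item If $A_2\ge1$ and $|X|\le1$, Proposition~\ref{prop:small} with $H=2A_2$ gives
$\Sigma\lesssim\Sigma_0\big(A_2^{\eps+\delta_0-\delta}+A_2^{\delta_0-1}\big)$.
\end{itemize}
These cases are exhaustive. Thus, for some $\tau>0$,
\begin{equation}\label{eq:gain}
\Sigma\lesssim\Sigma_0\big(e^{-\tau|\log A_1|}+e^{-\tau|\log A_2|}\big).
\end{equation}

We sum as in \cite{KT}. Let $f\in\M^{p_0}$ be a Schwartz function, and let $F\in L^{r_0'}(\Omega)$ be simple. Using decreasing rearrangements, split $f[\cdot]$ into pieces supported on at most $2^j$ points and bounded by $b_j2^{-j/p_0}$, $j\ge0$. Likewise split $F$ into pieces supported in sets of measure $2^k$ and bounded by $c_k2^{-k/r_0'}$, $k\in\Z$. This can be done with $\norm b_{p_0}\lesssim\norm f_{\M^{p_0}}$ and $\norm c_{r_0'}\lesssim\norm F_{r_0'}$. By \eqref{eq:gain} and Schur's test,
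\[
|\langle u,F\rangle|\lesssim\sum_{j,k}b_jc_k\big(2^{-\tau|2k-j|}+2^{-\tau|j+\frac d{d+2}k|}\big)\lesssim\norm b_{p_0}\norm c_{p_0'}.
\]
Finally $\norm c_{p_0'}\le\norm c_{r_0'}$, because $p_0<r_0$. Duality and density give \eqref{eq:endpoint}.
\end{proof}

\section{Weighted spaces}\label{sec:weighted}
\subsection{The critical regularity for \texorpdfstring{$\M^{p,q}_\sigma(\R^d)$}{weighted modulation spaces}}
The endpoint \eqref{eq:endpoint} is the one estimate that is needed, besides decoupling, to settle the range $q\le p$ up to the critical value of $\sigma$.

\begin{theorem}\label{thm:weighted}
Let $1\le q\le p\le\infty$, $1\le r\le\infty$ and
\[
\sigma_0=d\max\Big\{0,\ \frac12+\frac1r-\frac1p-\frac1q,\ 1-\frac1q-\frac{d+2}{dr}\Big\}.
\]
The estimate $\norm u_{L^r(\Omega)}\lesssim\norm f_{\M^{p,q}_\sigma}$ holds if $p\le r$ and $\sigma>\sigma_0$. It fails if $p>r$ or $\sigma<\sigma_0$.
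\end{theorem}
\begin{proof}
The failure is shown in Appendix~\ref{app:tests}. For the estimate, decompose dyadically in $\xi$. It is then enough to show that $a\mapsto\sum_{|\xi|\le K}a_z\hS_tg_z$ has norm $O(K^{\sigma_0+\eps})$ from $\ell^q(\ell^p)$ to $L^r(\Omega)$.

The function $\sigma_0$ is piecewise affine on the simplex $0\le1/r\le1/p\le1/q\le1$. By interpolation, we only need the vertices of its three cells. In the coordinates $(1/p,1/q,1/r)$, the vertices with $\sigma_0=0$ are
\[
(1,1,0),\quad(1,1,1),\quad(\tfrac12,\tfrac12,\tfrac12),\quad(\tfrac1{p_0},\tfrac1{p_0},\tfrac1{r_0}),\quad(0,1,0),\quad(\tfrac1{r_*},\tfrac12,\tfrac1{r_*}).
\]
The first four are covered by Theorem~\ref{thm:main}. The fifth holds because $\hS_t$ preserves $\M^{\infty,1}\subset L^\infty$. The sixth, due to Schippa \cite{Sch}, follows from \eqref{eq:lossy} by H\"older's inequality in $y$ and duality. The other vertices are $(0,0,0)$ and $(\frac1{r_*},\frac1{r_*},\frac1{r_*})$, where $\sigma_0$ equals $d$ and $d(\frac12-\frac1{r_*})$. They follow from the fifth and the sixth by H\"older's inequality in $\xi$.
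\end{proof}

\subsection{Examples}
The invariance properties of $\M^p$ transfer Theorem~\ref{thm:main} to other problems.

\begin{example}
Let $\mathcal F_\theta$ be the fractional Fourier transform, that is, the propagator of the isotropic harmonic oscillator. A rotation of phase space factors into two shears and a dilation. For $0\le\theta\le\pi/4$ this gives
\[
|\mathcal F_\theta f(x)|=(\cos\theta)^{-d/2}\,|\hS_{\tan\theta}f(x/\cos\theta)| .
\]
Moreover $\mathcal F_{\pi/4}$ is an automorphism of $\M^p$. Hence
\[
\int_0^{2\pi}\norm{\mathcal F_\theta f}_r^r\,d\theta\lesssim\norm f_{\M^p}^r\qquad(r<\infty)
\]
holds exactly under condition (c) of Theorem~\ref{thm:main}. For instance, if $f\in\M^{14/5}(\R)$, then $\mathcal F_\theta f\in L^{14/3}(\R)$ for almost every $\theta$.
\end{example}

\begin{example}
Let $W\in L^1([0,1],\M^{\infty,1})$, and let $U$ solve $i\partial_tU=-\frac1{4\pi}\Delta U+WU$ with $U(0)=f$. Multiplication by an element of $\M^{\infty,1}$ is bounded on $\M^p$. Duhamel's formula and Gronwall's lemma give $\sup_{0\le t\le1}\norm{U(t)}_{\M^p}\lesssim_W\norm f_{\M^p}$. A second use of Duhamel's formula gives $\norm U_{L^r(\Omega)}\lesssim_W\norm f_{\M^p}$ throughout the range (c).
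\end{example}

\begin{example}\label{ex:restriction}
For $p\ge2$, both $L^p$ and $\mathcal FL^p$ embed into $\M^p$. With $\norm{\hat f}_{p_0}$ on the right, \eqref{eq:endpoint} is invariant under parabolic scaling. It therefore extends to all times:
\[
\norm{\hS_tf}_{L^{r_0}(\R^{1+d})}\lesssim\norm{\hat f}_{L^{p_0}(\R^d)} .
\]
This is the Fourier extension estimate for the whole paraboloid in $\R^n$, $n=d+1$, at the exponent $r_0=2(3n+1)/(3n-3)$ that appears in \cite{G2}. For Lebesgue data, extension estimates are known for smaller $r$; see \cite{WW}. Theorem~\ref{thm:main} shows that on the scaling line one can replace $\mathcal FL^p$ by $\M^p$, locally in time, if and only if $r\ge r_0$.
\end{example}

\section*{Concluding remarks}
For the spaces $\M^p$, which are the invariant ones in the classification of \cite{FS}, Theorem~\ref{thm:main} leaves no case open. For $q<p$ we have not decided what happens at $\sigma=\sigma_0$. The range $q>p$ is of a different nature: the conclusion of Theorem~\ref{thm:weighted} for $p=2$ and $q=r=2+2/d$ would imply the local form of the restriction conjecture for the paraboloid.

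One may also ask for the corresponding result for other one-parameter subgroups of the metaplectic group. Our proof uses positive definiteness in Theorem~\ref{thm:refined}, and straight tubes in Lemma~\ref{lem:inverse}. It does not cover indefinite Hamiltonians or anisotropic oscillators.

\appendix
\section{Calculation for inequality \texorpdfstring{\eqref{eq:lossy}}{(3.2)}}\label{app:lossy}
After a Galilean transformation, all frequencies of $f$ satisfy $|\xi|\lesssim K$. We may assume that $K$ is large. For coefficients with such frequencies and every $M$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:trivial}
\Big|\sum_za_z\hS_tg_z(x)\Big|^2\lesssim_MK^d\sum_z|a_z|^2\langle x-y-t\xi\rangle^{-M}\qquad\text{on }\Omega .
\end{equation}
At points where all terms satisfy $|x-y-t\xi|\ge K^\eps$, this is $O(\sum|a_z|^2w(x-y-t\xi))$. Such points contribute $O(\sum|a_z|^2\cR_1V(z))$, which is acceptable.

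Divide $\R^d$ into cubes of side $K$. Over each cube, the previous remark lets us discard the terms whose $y$ has distance more than $CK$ from the cube. Each $z$ is retained for $O(1)$ cubes. After a translation and an enlargement of $K$, it is thus enough to bound $\int|u|^2V$ by $K^{C\eps}\sum|a_z|^2\cR_{s_*}V(z)$ when $f=\sum_{|z|\le K}a_zg_z$.

For $|z|\le K$, the values $\cR_{s_*}V(z)$ agree up to a factor $K^C$. Hence \eqref{eq:trivial} disposes of the coefficients smaller than $K^{-C'}\max|a_z|$. The remaining points form $O(\log^2K)$ classes, on each of which $|a_z|$ and $\cR_{s_*}V(z)$ are constant up to a factor $2$. Consider one class $Z$, and normalise both quantities to be $\asymp1$.

For dyadic $\mu\ge1$, let $Y_\mu$ be the set of points that lie in at least $\mu$ and fewer than $2\mu$ of the tubes $T_z^{K^\eps}$, $z\in Z$. Then
\[
\int_{Y_\mu}V^{s_*}\le\frac1\mu\sum_{z\in Z}\int_{T_z^{K^\eps}}V^{s_*}\lesssim K^{C\eps}\,\frac{\#Z}\mu .
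\]
By H\"older's inequality and Theorem~\ref{thm:refined},
\[
\int_{Y_\mu}|u|^2V\lesssim K^{C\eps}\big(\mu^{2/d}\,\#Z\big)^{\frac d{d+2}}\big(\#Z/\mu\big)^{\frac2{d+2}}=K^{C\eps}\,\#Z .
\]
There are $O(\log K)$ values of $\mu$, and the points outside all tubes were treated above. This proves \eqref{eq:lossy}.

\section{Calculation for the necessary conditions}\label{app:tests}
Suppose that $\norm u_{L^r(\Omega)}\lesssim\norm f_{\M^{p,q}_\sigma}$. The choice $f=g_{(0,\xi)}$ with $|\xi|\to\infty$ shows that $\sigma\ge0$. A sum of $n$ widely separated translates of $g$ gives $n^{1/r}\lesssim n^{1/p}$, so $p\le r$.

Let $f=R^dg(R\,\cdot)$ with $R$ large. Then $\norm f_{\M^{p,q}_\sigma}\lesssim R^{\sigma+d/q}$, while $|u|\gtrsim R^d$ for $t\le cR^{-2}$ and $|x|\le cR^{-1}$. Hence
\[
\sigma+\frac dq\ge d-\frac{d+2}r .
\]

Finally let $f=\sum_{|z|\le R}\pm g_z$. For any signs, $\norm f_{\M_\sigma^{p,q}}\lesssim R^{\sigma+d/p+d/q}$. The sum $\sum_{y\in\frac12\Z^d}|\hS_tg(x-y)|^2$ is a positive constant. Therefore $\sum_{|z|\le R}|\hS_tg_z(x)|^2\gtrsim R^d$ on $[0,1]\times B(0,R/4)$. By Khinchine's inequality, for some choice of signs the mean of $|u|$ over this set is $\gtrsim R^{d/2}$. Hence
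\[
\sigma+\frac dp+\frac dq\ge\frac d2+\frac dr .
\]
Altogether $p\le r$ and $\sigma\ge\sigma_0$. For $p=q$ and $\sigma=0$, this is condition (c) of Theorem~\ref{thm:main}.

\end{document}
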